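\documentclass[12pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\codim}{codim}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\rhomin}{\rho_{\min}}

\begin{document}

\title{Threshold and minimum period of non-central integral
arrangements modulo positive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An integral arrangement of affine hyperplanes can be reduced modulo any
positive integer $q$. Kamiya, Takemura and Terao
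[{\it Ann. Comb.} {\bf 15} (2011), 449--464] proved that, for $q>q_0$,
the cardinality of the complement is a quasi-polynomial with period
$\rho_0$. We replace these constants by explicit numbers $\tau\le q_0$
and $\rho_1\mid\rho_0$, the best ones valid for all subarrangements.
The number $\tau$ is the exact threshold once it exceeds the absolute
values of the coefficients of the quasi-polynomial, and hence for
almost all constant terms. The exponent of a prime $p$ in the minimum
period falls short of that in $\rho_1$ by at most $N_p/(p-1)$, where
$N_p$ is a weighted count of the flats without $p$-integral points.
This bound is attained, and it extends to non-central arrangements the
minimality theorem of Higashitani, Tran and Yoshinaga. Deciding whether
$\tau$ or $\rho_1$ is exact is shown to be $\mathsf{C_=P}$-hard in
general. As an illustration, we find the exact threshold for all
interval deformations of irreducible Weyl arrangements.
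\end{abstract}

\section{Introduction}

Let $C\in{\rm Mat}_{m\times n}(\bbZ)$ have nonzero columns
$c_1,\ldots,c_n$, and let $b\in\bbZ^n$. The equations $xc_j=b_j$,
$1\le j\le n$, define an arrangement $\calA$ in $\bbR^m$ and, for each
$q\in\bbZ_{>0}$, an arrangement $\calA_q$ in $\bbZ_q^m$, where
$\bbZ_q:=\bbZ/q\bbZ$. Kamiya, Takemura and Terao \cite{ktt,ktt2} proved
that the cardinality of the complement $M(\calA_q)$ agrees with a
quasi-polynomial, the {\em characteristic quasi-polynomial}, for all
$q>q_0$, and that the {\em lcm period} $\rho_0$ is one of its periods.
Here $\rho_0$ is the least common multiple of the elementary divisors
of the column submatrices $C_J$, $J\subseteq[n]:=\{1,\ldots,n\}$, and
$q_0$ is the largest elementary divisor of the augmented matrices of
the subsystems $xC_J=b_J$ that have no real solution. They pointed out
that neither constant need be optimal. We write $\bar q$ for the
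{\em threshold}, the largest $q$ at which the quasi-polynomial gives a
wrong value ($\bar q:=0$ if there is none), and $\rhomin$ for the
minimum period.

In the central case $b=0$ one has $\bar q=0$, and Higashitani, Tran and
Yoshinaga \cite{hty} proved that $\rhomin=\rho_0$. They also showed
that, without centrality, $\rhomin$ can be any divisor of $\rho_0$.
This {\em period collapse} has since been examined for particular
deformations of Weyl arrangements \cite{hn,tt}, and the general minimum
period is recorded as unknown in \cite{tt}. Cao and Fu \cite{cf}
recently extended the theorem of \cite{ktt2} to truncated arrangements;
in the present setting their constants are again $q_0$ and $\rho_0$.
For hyperplanes of the form $x_i-x_j=g$, Forge and Zaslavsky
\cite[Section 6]{fz} had found a threshold bound in terms of the gains
of the circles of a graph.

The present paper improves both constants for arbitrary $C$ and $b$.
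We first attach a positive integer to each minimal subsystem without
real solutions, and call the divisors of these integers
{\em exceptional}. The quasi-polynomial is correct at every $q$ that is
not exceptional, and it is wrong at every exceptional $q$ that exceeds
the absolute values of its coefficients (Theorem \ref{th:threshold}).
Thus $\bar q$ is at most the largest exceptional number $\tau$, and
for fixed $C$ equality holds for almost all $b$.

Next we define a period $\rho_1$ that divides $\rho_0$ and takes $b$
into account. Our main result (Theorem \ref{th:period}) is that
\[
0\le v_p(\rho_1)-v_p(\rhomin)\le\frac{N_p}{p-1}
\]
for every prime $p$. Here $v_p$ is the $p$-adic valuation, and $N_p$ is
the largest sum of $|\mu(X)|$ over the flats $X$ of one codimension
that contain no $p$-integral point. The upper bound is attained for
every $p$ and every positive integral value of the right-hand side. In
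the central case $N_p=0$ and $\rho_1=\rho_0$, which gives the theorem
of \cite{hty}. In general $\rho_1/\rhomin$ is bounded in terms of the
number of hyperplanes alone, whereas $\rho_0/\rhomin$ is unbounded
already for two points on a line.

These results do not give $\bar q$ and $\rhomin$ in closed form in
every case, and we prove two statements that explain why. No formula
that is, like those for $q_0$ and $\rho_0$, a maximum or a least common
multiple over subsystems can improve on $\tau$ or $\rho_1$. Moreover,
the properties ``$\bar q\ge3$'' and ``$\rhomin$ is even'' have no short
certificates of any kind, unless the polynomial hierarchy collapses.

We refer to \cite{ort} for the basic notions on arrangements.

\

The paper is arranged as follows. Section \ref{sec:cong} collects
elementary facts on congruences and alternating sums. Sections
\ref{sec:threshold} and \ref{sec:period} treat the threshold and the
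minimum period. In Section \ref{sec:posets} we determine both
quantities exactly for the sequence of intersection posets, and in
Section \ref{sec:hard} we prove the hardness results. The last section,
Section \ref{sec:example}, deals with deformations of Weyl
arrangements, among them the arrangement $\hat{\calB}_m^{[0,a]}$ of
Athanasiadis \cite{ath99}.

\section{Linear congruences and alternating sums}
\label{sec:cong}

In this section we prepare three standard tools. We put
$v_p(0):=\infty$, and write $\bbZ_{(p)}$ for the ring of
{\em $p$-integral} rationals, those with denominator prime to $p$. A
{\em Steinitz number} is a formal product
$\theta=\prod_pp^{v_p(\theta)}$ with
$v_p(\theta)\in\bbZ_{\ge0}\cup\{\infty\}$. Divisibility and greatest
common divisors are defined by exponents, and $\theta$ is
{\em finite} if it is an ordinary positive integer.

\begin{prop}
\label{prop:theta}
Let $D\in{\rm Mat}_{k\times l}(\bbZ)$ have rank $s$ and elementary
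divisors $e_1\mid\cdots\mid e_s$, and let $f\in\bbZ^l$. There is a
Steinitz number $\theta=\theta(D,f)$ with the following properties.
\begin{enumerate}
\item[(i)] The system $zD\equiv f\pmod q$ is solvable if and only if
$q\mid\theta$. In that case it has $q^{k-s}\prod_{i=1}^s\gcd\{e_i,q\}$
solutions in $\bbZ_q^k$.
\item[(ii)] If $xD=f$ has no real solution, then $\theta$ is finite,
and it divides $f\lambda$ for every integral column vector $\lambda$
with $D\lambda=0$.
\item[(iii)] If $xD=f$ has a real solution, then for each $p$ either
$v_p(\theta)=\infty$ or $v_p(\theta)<v_p(e_s)$. The former holds if and
only if there is a solution in $\bbZ_{(p)}^k$.
\end{enumerate}
\end{prop}

\begin{proof}
By unimodular transformations we may assume that the equations are
$e_ix_i=f_i$ for $i\le s$ and $0=f_i$ for $s<i\le l$. Put $e_i:=0$ for
$i>s$. The $i$-th congruence is solvable modulo $q$ if and only if
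$\min\{v_p(e_i),v_p(q)\}\le v_p(f_i)$ for all $p$. Hence (i) holds with
\[
v_p(\theta):=\min\{v_p(f_i):\ v_p(f_i)<v_p(e_i)\},
\qquad \min\emptyset:=\infty .
\]
If there is no real solution, then $f_i\ne0$ for some $i>s$, and
$\theta\mid f_i$. Multiplying $zD\equiv f\pmod\theta$ by $\lambda$
completes the proof of (ii). Otherwise $f_i=0$ for all $i>s$, and (iii)
can be read off from the definition of $\theta$.
\end{proof}

The next lemma is a form of Rota's sign theorem \cite{rota}.

\begin{lm}
\label{lm:sign}
Let a finite family $(u_j)_{j\in S}$ span a vector space $V$ of
dimension $r$ over a field, and put $w:=(-1)^r\sum_J(-1)^{|J|}$, where
$J$ runs over the subsets of $S$ that span $V$. Then $w=0$ if some
$u_j$ is zero, and $w>0$ otherwise.
\end{lm}

\begin{proof}
If $u_j=0$, adding or removing $j$ cancels the terms in pairs. Suppose
no $u_j$ is zero. For $S=\emptyset$ we have $w=1$. Otherwise pick
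$j\in S$. Then $w=w'+w''$, where $w'$ is the number attached to
$S\setminus\{j\}$ in $V$ (zero if this family does not span), and $w''$
is the number attached to $S\setminus\{j\}$ in $V/\langle u_j\rangle$.
Both are nonnegative by induction. If $S\setminus\{j\}$ spans $V$, then
$w'>0$. If not, no other $u_i$ is a multiple of $u_j$, and $w''>0$.
\end{proof}

\begin{lm}
\label{lm:gcd}
Let $F$ be a function on $\bbZ_{>0}$ that depends only on
$\gcd\{q,\rho\}$, and let $\rho'$ be its minimum period. Then $F$
depends only on $\gcd\{q,\rho'\}$. In particular,
$F(p^k)=F(p^{k-1})$ for all $k>v_p(\rho')$.
\end{lm}

\begin{proof}
We have $\rho'\mid\rho$. If $\gcd\{q,\rho'\}=\gcd\{q',\rho'\}$, then
$q'\equiv uq\pmod{\rho'}$ for a unit $u$ modulo $\rho'$, which may be
represented by a positive integer prime to $\rho$. Then
$F(q')=F(uq)=F(q)$.
\end{proof}

\section{Threshold in the non-central case}
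\label{sec:threshold}

For $J\subseteq[n]$, let $\calA_J$ be the subarrangement given by $C_J$
and $b_J$, and let $H_J\subseteq\bbR^m$ and $H_{J,q}\subseteq\bbZ_q^m$
be the solution sets of $xC_J=b_J$. Put $\ell(J):=\rank C_J$ and
$\theta(J):=\theta(C_J,b_J)$. Denote the elementary divisors of $C_J$
by $e_{J,1}\mid\cdots\mid e_{J,\ell(J)}=:e(J)$, with $e(\emptyset):=1$.
We also write $\hat c_j\in\bbZ^{m+1}$ for the column $c_j$ with $b_j$
appended. By Proposition \ref{prop:theta},
\[
|H_{J,q}|=\delta_J(q)\,q^{m-\ell(J)},\qquad
\delta_J(q):=
\begin{cases}
\prod_{i=1}^{\ell(J)}\gcd\{e_{J,i},q\}&\text{if }q\mid\theta(J),\\
0&\text{otherwise.}
\end{cases}
\]
Call $J$ {\em consistent} if $H_J\ne\emptyset$, and define integers
$\beta_r(q)$ and $\varepsilon_r(q)$ by
\begin{align*}
P_q(t)&:=\sum_{J\text{ consistent}}(-1)^{|J|}\delta_J(q)t^{m-\ell(J)}
=\sum_{r=0}^m(-1)^r\beta_r(q)t^{m-r},\\
E_q(t)&:=\sum_{J\text{ inconsistent}}(-1)^{|J|}\delta_J(q)t^{m-\ell(J)}
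=\sum_{r=0}^m(-1)^{r+1}\varepsilon_r(q)t^{m-r}.
\end{align*}
Inclusion-exclusion gives
\begin{equation}
\label{eq:M}
|M(\calA_q)|=P_q(q)+E_q(q)\qquad\text{for all }q\ge1.
\end{equation}
The polynomials $P_q(t)$ are the constituents of the characteristic
quasi-polynomial \cite[Section 3]{ktt2}, and $P_1(t)$ is the
characteristic polynomial of $\calA$. So $\bar q$ is the largest $q$
with $E_q(q)\ne0$. Put $\beta(q):=\max_r\beta_r(q)$.

We call $J$ {\em independent} if $\ell(J)=|J|$; such a set is
consistent. A {\em circuit} is a minimal dependent set $S$. Its columns
satisfy a relation $C_S\lambda_S=0$ with coprime nonzero integral
coefficients, unique up to sign, and $S$ is inconsistent if and only if
$b_S\lambda_S\ne0$. The kernel of $C_J$ is spanned by the relations of
the circuits in $J$, so $J$ is inconsistent if and only if it contains
an inconsistent circuit. Define
\[
\tau:=\max\{\theta(S):\ S\text{ is an inconsistent circuit}\},
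\]
with $\tau:=0$ if there is no such circuit. We say that $q$ is
{\em exceptional} if it divides one of these numbers $\theta(S)$.
Equivalently, $H_{J,q}\ne\emptyset$ for some inconsistent $J$. It is
shown in \cite[Section 3]{ktt2} that this cannot happen for $q>q_0$,
and hence $\tau\le q_0$.

To find the signs of the coefficients of $E_q(t)$, we count point by
point. For $T\subseteq[n]$, put
\[
u_r(T):=(-1)^r\sum_{J\subseteq T,\ \ell(J)=r}(-1)^{|J|},\qquad
u'_r(T):=(-1)^{r+1}
\sum_{\substack{J\subseteq T,\ \ell(J)=r\\ J\text{ inconsistent}}}
(-1)^{|J|}.
\]
Grouping the first sum by the span of $\{c_j:j\in J\}$, we get
$u_r(T)\ge0$ from Lemma \ref{lm:sign}. Group the second sum by the span
$W$ of $\{\hat c_j:j\in J\}$. The set $J$ is inconsistent exactly when
$W$ contains the last unit vector, and then $\dim W=\ell(J)+1$. Since
no $\hat c_j$ is zero, each $W$ that occurs makes a positive
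contribution. Thus $u'_r(T)\ge0$, and $u'_{\ell(T)}(T)>0$ if $T$ is
inconsistent.

For $z\in\bbZ_q^m$, let $J_z$ be the set of $j$ with
$zc_j\equiv b_j\pmod q$. As $z\in H_{J,q}$ means $J\subseteq J_z$, we
have
\begin{equation}
\label{eq:pointwise}
q^{m-r}\varepsilon_r(q)=\sum_zu'_r(J_z),\qquad
q^{m-r}\bigl(\beta_r(q)-\varepsilon_r(q)\bigr)=\sum_zu_r(J_z).
\end{equation}
Consequently
\begin{equation}
\label{eq:eps}
0\le\varepsilon_r(q)\le\beta_r(q),
\end{equation}
and $E_q(t)\ne0$ if and only if some $J_z$ is inconsistent, that is, if
and only if $q$ is exceptional.

Now let $q$ be exceptional and $q>\beta(q)$. Take the largest $r$ with
$\varepsilon_r(q)>0$. The integer $E_q(q)/q^{m-r}$ is congruent to
$\pm\varepsilon_r(q)$ modulo $q$, and $0<\varepsilon_r(q)<q$ by
\eqref{eq:eps}. Hence $E_q(q)\ne0$.

Finally, every subarrangement has threshold at most $\tau$. If $S$ is
an inconsistent circuit, then the error term in \eqref{eq:M} for
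$\calA_S$ is $\pm|H_{S,q}|$, so the threshold of $\calA_S$ is
$\theta(S)$. We have proved the following theorem.

\begin{theorem}
\label{th:threshold}
\begin{enumerate}
\item[(i)] The polynomial $E_q(t)$ is nonzero if and only if $q$ is
exceptional. In particular, $|M(\calA_q)|=P_q(q)$ for every $q$ that is
not exceptional, and $\bar q\le\tau$.
\item[(ii)] If $q$ is exceptional and $q>\beta(q)$, then
$|M(\calA_q)|\ne P_q(q)$. In particular, $\bar q=\tau$ if $\tau>0$ and
$\tau>\beta(\tau)$.
\item[(iii)] $\tau=\max_{J\subseteq[n]}\bar q(\calA_J)$.
\end{enumerate}
\end{theorem}

\begin{co}
For fixed $C$, the equality $\bar q=\tau$ holds for all $b\in\bbZ^n$
outside a set of density zero.
\end{co}

\begin{proof}
If there is no circuit, then $\bar q=\tau=0$. Otherwise fix a circuit
$S$. The number $K:=\sum_J\prod_ie_{J,i}$ does not depend on $b$, and
$\beta(q)\le K$ for all $q$. Suppose that $b_S\lambda_S$ is nonzero and
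has a prime factor $p>K$. Since $p\nmid e(S)$, the kernel of $C_S$
modulo $p$ is spanned by $\lambda_S$. Hence $H_{S,p}\ne\emptyset$, so
$\tau>K$ and $\bar q=\tau$. The remaining $b$ have density zero,
because $b_S\lambda_S$ is equidistributed modulo every integer and
$\prod_{p>K}(1-1/p)=0$.
\end{proof}

Two simple examples show how these bounds behave. First let $m=1$,
$k\ge1$ and
\begin{equation}
\label{eq:ex}
C=(2^k,2^k),\qquad b=(1,3).
\end{equation}
Then $q_0=2^{k+1}$, while $\bar q=\tau=1$. Indeed, $|M(\calA_q)|$ is
$q$ for even $q$ and $q-2$ for odd $q\ge3$.

Next take the lines $x=0$, $x=k$ and $y=0,1,\ldots,k-1$, where $k\ge2$.
Then $P_q(t)=(t-2)(t-k)$, $\tau=k$ and $\beta(k)=2k$, but
$|M(\calA_k)|=0=P_k(k)$. So $\bar q<\tau$, and the hypothesis
$q>\beta(q)$ in (ii) cannot be weakened to $q\ge\beta(q)/2$.

\begin{rem}
For hyperplanes $x_i-x_j=g$, the numbers $\theta(S)$ are the absolute
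values of the nonzero gains of circles, and the equality in (i) is
contained in \cite[Section 6]{fz}. A converse is stated there in
passing. The second example, after one variable is added, shows that it
needs a hypothesis such as that of (ii). The inequality
$\beta_r(q)\ge0$ also appears in \cite{cf}.
\end{rem}

\section{Minimum period in the non-central case}
\label{sec:period}

For a consistent set $J$ and a prime $p$, put
\[
h_p(J):=v_p(\theta(J)),\qquad
\kappa_p(J):=\min\{v_p(e(J)),\,h_p(J)+1\},
\]
and let $\rho(J):=\prod_pp^{\kappa_p(J)}$. Define
\[
\rho_1:=\lcm\{\rho(J):\ J\text{ is independent}\}.
\]
Clearly $\rho_1\mid\rho_0$. In the example \eqref{eq:ex} we have
$\rho_0=2^k$ and $\rho_1=\rhomin=2$.

For $0\le k\le h_p(J)$, the numbers $\delta_J(p^k)$ form a
nondecreasing sequence of powers of $p$, and for $k>h_p(J)$ they
vanish. If $h_p(J)$ is finite, then $h_p(J)<v_p(e(J))$ by Proposition
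\ref{prop:theta} (iii). Therefore, for $k\ge1$,
\begin{equation}
\label{eq:jump}
\delta_J(p^k)\ne\delta_J(p^{k-1})\iff k\le\kappa_p(J).
\end{equation}
Since $\delta_J(q)=\prod_p\delta_J(p^{v_p(q)})$, the function
$\delta_J$ depends only on $\gcd\{q,\rho(J)\}$. By Lemma \ref{lm:gcd},
its minimum period is $\rho(J)$.

The {\em flats} of $\calA$ are the nonempty sets $X=H_J$. The M\"obius
function of their poset is given by Whitney's formula
$\mu(X)=\sum_{J:H_J=X}(-1)^{|J|}$, and it has sign $(-1)^{\codim X}$
\cite[Chapter 2]{ort}. Put
\[
N_p:=\max_r\ 
\sum_{\substack{\codim X=r\\ X\cap\bbZ_{(p)}^m=\emptyset}}|\mu(X)|.
\]
Recall that $\beta(1)$ is the largest absolute value of a coefficient
of the characteristic polynomial.

\begin{theorem}
\label{th:period}
\begin{enumerate}
\item[(i)] The polynomial $P_q(t)$ depends only on $\gcd\{q,\rho_1\}$.
Moreover, $\rho_1=\lcm\{\rhomin(\calA_J):J\subseteq[n]\}$.
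\item[(ii)] For every prime $p$,
\[
0\le v_p(\rho_1)-v_p(\rhomin)\le\frac{\min\{N_p,\ \beta(1)-1\}}{p-1}.
\]
\end{enumerate}
\end{theorem}

The idea of the proof is to write $\beta_r(p^k)$ as a sum without
cancellation, and then to reduce it modulo $p-1$. Fix $p$, and put
\[
\Lambda_J:=\sum_{j\in J}\bbZ_{(p)}\hat c_j\subseteq\bbZ_{(p)}^{m+1}.
\]
This is a free module, of rank $\ell(J)$ if $J$ is consistent. The sets
$H_J$ and $H_{J,p^k}$ are cut out by the equations $(x,-1)\hat c=0$,
$\hat c\in\Lambda_J$, so they depend only on $\Lambda_J$. For
consistent $J$, the same is then true of $\delta_J(p^k)$, of $h_p(J)$
and, by \eqref{eq:jump}, of $\kappa_p(J)$. We denote them by
$\delta_\Lambda(p^k)$, $h_p(\Lambda)$ and $\kappa_p(\Lambda)$. Let
$\calL_r$ be the finite set of modules $\Lambda_J$ with $J$ consistent
and $\ell(J)=r$. For $\Lambda\in\calL_r$, put
$w(\Lambda):=(-1)^r\sum_{J:\Lambda_J=\Lambda}(-1)^{|J|}$. Then
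\begin{equation}
\label{eq:local}
\beta_r(p^k)=\sum_{\Lambda\in\calL_r}w(\Lambda)\delta_\Lambda(p^k)
\qquad(k\ge0).
\end{equation}
The reduction to $\Lambda/p\Lambda$ used in the next lemma is familiar
from the theory of valuated matroids \cite{dw}.

\begin{lm}
\label{lm:local}
Let $\Lambda,\Lambda'\in\calL_r$.
\begin{enumerate}
\item[(a)] If $\Lambda'\subseteq\Lambda$, then
$\kappa_p(\Lambda')\ge\kappa_p(\Lambda)$.
\item[(b)] We have $w(\Lambda)\ge0$, and $w(\Lambda)>0$ if $\Lambda$ is
minimal in $\calL_r$ under inclusion.
\item[(c)] The sum of $w(\Lambda)$ over all $\Lambda\in\calL_r$ with
$h_p(\Lambda)<\infty$ is at most $N_p$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Write $\Lambda=\Lambda_J$ and $\Lambda'=\Lambda_{J'}$. Since
$H_{J',p^k}\supseteq H_{J,p^k}$, we have $h_p(J')\ge h_p(J)$. The
number $p^{v_p(e(J))}$ is the exponent of the torsion submodule of
$\bbZ_{(p)}^m/\sum_{j\in J}\bbZ_{(p)}c_j$. As the ranks are equal, the
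torsion submodule for $J'$ maps onto that for $J$. Hence
$v_p(e(J'))\ge v_p(e(J))$.

(b) Let $S:=\{j:\hat c_j\in\Lambda\}$. By Nakayama's lemma,
$\Lambda_J=\Lambda$ if and only if $J\subseteq S$ and the images of
$\hat c_j$, $j\in J$, span the $r$-dimensional vector space
$\Lambda/p\Lambda$. By Lemma \ref{lm:sign}, $w(\Lambda)\ge0$, with
equality only if $\hat c_j\in p\Lambda$ for some $j\in S$. Suppose this
happens, and choose $I\subseteq S$ such that $(\hat c_i)_{i\in I}$ is a
basis of $\Lambda$. Since $\hat c_j\ne0$, it has a nonzero coordinate
at some $i\in I$. Then $I':=(I\setminus\{i\})\cup\{j\}$ gives a
submodule $\Lambda_{I'}\subseteq\Lambda$ of rank $r$. The set $I'$ is
consistent because $H_{I'}\supseteq H_I$, so $\Lambda_{I'}\in\calL_r$.
Its image in $\Lambda/p\Lambda$ has dimension $r-1$. Thus $\Lambda$ is
not minimal.

(c) By Whitney's formula, the modules $\Lambda_J\in\calL_r$ with a
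given flat $H_J=X$ have total weight $|\mu(X)|$. By Proposition
\ref{prop:theta} (iii), $h_p(J)$ is finite exactly when $X$ has no
$p$-integral point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:period}]
{\sl Part (i).} Let $J$ be consistent, and let $J'$ be a maximal
independent subset of $J$. Lemma \ref{lm:local} (a), applied for each
$p$, gives $\rho(J)\mid\rho(J')\mid\rho_1$. So $P_q(t)$ depends only on
$\gcd\{q,\rho_1\}$. Applying this to subarrangements, we see that every
$\rhomin(\calA_J)$ divides $\rho_1$. Conversely, if $J$ is independent,
then the coefficient of $t^{m-|J|}$ in the constituents of $\calA_J$ is
$\pm\delta_J(q)$. Hence $\rho(J)\mid\rhomin(\calA_J)$.

{\sl Part (ii).} Put $K:=v_p(\rho_1)$ and $K':=v_p(\rhomin)$. By (i),
$K'\le K$, and we may assume $K'<K$. Choose an independent set $J$ with
$\kappa_p(J)=K$, and let $r:=|J|$. Choose a minimal member $\Lambda_0$
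of $\calL_r$ contained in $\Lambda_J$. By Lemma \ref{lm:local}, we have
$\kappa_p(\Lambda_0)\ge K$ and $w(\Lambda_0)>0$.

Let $K'<k\le K$. Lemma \ref{lm:gcd} gives
$\beta_r(p^k)=\beta_r(p^{k-1})$, so by \eqref{eq:local}
\begin{equation}
\label{eq:balance}
\sum_{\Lambda\in\calL_r}w(\Lambda)
\bigl(\delta_\Lambda(p^k)-\delta_\Lambda(p^{k-1})\bigr)=0 .
\end{equation}
If $h_p(\Lambda)\ge k$, the difference in parentheses is a nonnegative
difference of powers of $p$, and so it is divisible by $p-1$. If
$h_p(\Lambda)=k-1$, it is the negative of a power of $p$, and so it is
congruent to $-1$ modulo $p-1$. If $h_p(\Lambda)<k-1$, it is zero.
Therefore $p-1$ divides
\[
D_k:=\sum_{\Lambda\in\calL_r:\ h_p(\Lambda)=k-1}w(\Lambda).
\]
By \eqref{eq:jump}, the term of $\Lambda_0$ in \eqref{eq:balance} is
nonzero. So \eqref{eq:balance} has both a positive and a negative term.
The negative term shows that $D_k>0$, whence $D_k\ge p-1$. Summing over
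$k$ and using Lemma \ref{lm:local} (c), we obtain
\[
(p-1)(K-K')\le\sum_{k=K'+1}^KD_k\le N_p .
\]
A positive term for $k=K$ comes from a module with $w(\Lambda)\ge1$ and
$h_p(\Lambda)\ge K$, and this module is counted in none of the $D_k$.
Since $\sum_\Lambda w(\Lambda)=\beta_r(1)$ by \eqref{eq:local}, the sum
of the $D_k$ is also at most $\beta_r(1)-1$.
\end{proof}

\begin{co}
\begin{enumerate}
\item[(i)] If every flat of $\calA$ contains a point of $\bbZ^m$, then
$\rhomin=\rho_0$.
\item[(ii)] We have $v_p(\rhomin)=v_p(\rho_1)$ for every prime
$p>\beta(1)$.
\item[(iii)] The ratio $\rho_1/\rhomin$ divides
$\prod_pp^{\lfloor(\beta(1)-1)/(p-1)\rfloor}$. In particular, it is
bounded by a function of $n$ alone.
\end{enumerate}
\end{co}

\begin{proof}
In (i) all $N_p$ vanish, and $\rho(J)=e(J)$ for independent $J$. The
torsion argument in Lemma \ref{lm:local} (a) shows that $e(J)\mid e(J')$
whenever $J'$ is a maximal independent subset of an arbitrary set $J$.
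Hence $\rho_1=\rho_0$. The rest follows from Theorem \ref{th:period}
and $\beta(1)\le2^n$.
\end{proof}

The case $b=0$ of (i) is \cite[Theorem 1.2]{hty}, which was proved
there by means of toric arrangements. The points $px=0,1,\ldots,p-1$
(compare \cite[Section 3]{hty}) have $P_q(t)=t-p$ and $\rho_1=p$, so
(ii) fails for $p=\beta(1)$. The bound $N_p/(p-1)$ is sharp as well.

\begin{prop}
For every prime $p$ and every $d\ge1$, there is an arrangement in
$\bbR^2$ with $N_p=(p-1)d$ and $v_p(\rho_1)-v_p(\rhomin)=d$.
\end{prop}

\begin{proof}
Let $G:=(p-1)d$ and $K:=3d+G$. For $1\le g\le G$, put
$i_g:=\lceil g/(p-1)\rceil$ and $s_g:=i_g-1$. Put $s_0:=0$. For
$0\le g\le G$, take the pair of lines
\[
p^{s_g}(x+gy)=b_g,\qquad p^{s_g}\bigl(x+(g+p^K)y\bigr)=b'_g ,
\]
where, modulo $p^K$, all $b_g\equiv0$, $b'_0\equiv0$, and
$b'_g\equiv p^{K-i_g}$ for $g\ge1$. No two lines are parallel. We
choose the constants so that no three are concurrent, which only
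requires avoiding finitely many linear equations. The consistent sets
are then those with at most two elements.

Let $J$ be a single line, or two lines from different pairs $g,g'$.
Then $v_p(e(J))\le2d+G=K-d$; in the second case this follows because
the determinant has valuation $s_g+s_{g'}+v_p(g-g')$. All constants are
divisible by $p^{K-d}$. Hence $H_J$ has a $p$-integral point and
$\kappa_p(J)\le K-d$.

The pair $g$ is unimodularly equivalent to the system
$p^{s_g}x'=b_g$, $p^{s_g+K}y=b'_g-b_g$. So its function $\delta(q)$
depends only on $k:=v_p(q)$. For $g=0$ it equals $p^{\min\{k,K\}}$. For
$g\ge1$ we have $h_p=K-i_g$, and
$\delta(q)=p^{i_g-1+k}$ when $K-d\le k\le K-i_g$. Thus
$v_p(\rho_1)=K$ and $N_p=G$. For $K-d\le k\le K$, these $G+1$ functions
add up to
\[
p^k+(p-1)\sum_{i=1}^{K-k}p^{i-1+k}=p^K ,
\]
and for $k>K$ their sum is $p^K$ too. Hence $v_p(\rhomin)\le K-d$, and
Theorem \ref{th:period} gives equality.
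\end{proof}

\section{Periodicity of intersection posets}
\label{sec:posets}

In this section we apply Proposition \ref{prop:theta} to the posets
$L_q:=\{H_{J,q}\ne\emptyset:J\subseteq[n]\}$. Following
\cite[Section 4]{ktt2}, we write $L_q\simeq L_{q'}$ if the same index
sets give nonempty intersections for $q$ and for $q'$, and the same
inclusions hold among these intersections. It is proved there that the
sequence $L_q$ has period $\rho_0$ beyond an explicit bound. No
cancellation is involved here, so the exact answer is simple.

By \cite[Section 4]{ktt2}, the relation
$\emptyset\ne H_{J,q}\subseteq H_{\{j\},q}$ holds if and only if
$H_{J\cup\{j\},q}\ne\emptyset$ and $c_j$ is a linear combination of the
columns of $C_J$ modulo $q$. This says that $q$ divides
\[
\theta(J,j):=\gcd\{\theta(J\cup\{j\}),\ \theta(C_J^T,c_j^T)\}.
\]
Let $\Theta$ be the set of all $\theta(J)$ and $\theta(J,j)$. By
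Proposition \ref{prop:theta}, each member of $\Theta$ is finite, or
else has infinite exponent at all but finitely many primes. The members
$\theta(\emptyset,j)$ are finite. Let $\tau_L$ be the largest finite
member, and put
\[
\rho_L:=\lcm\{p^{v_p(\theta)+1}:\ \theta\in\Theta\text{ is not finite},\
v_p(\theta)<\infty\}.
\]

\begin{theorem}
The sequence of classes of $L_q$ is periodic for $q>\tau_L$, with
minimum period $\rho_L$. For $q=\tau_L$, the poset $L_q$ is not
isomorphic to any $L_{q'}$ with $q'>q$.
\end{theorem}

\begin{proof}
An inclusion $H_{J,q}\subseteq H_{J',q}$ amounts to the inclusions
$H_{J,q}\subseteq H_{\{j\},q}$, $j\in J'$. So $L_q\simeq L_{q'}$ if and
only if $q$ and $q'$ divide the same members of $\Theta$. For finite
$\theta$, the indicator of $q\mid\theta$ is $1$ at $q=\theta$ and $0$
for $q>\theta$. For any other $\theta\in\Theta$, it depends only on the
greatest common divisor of $q$ and
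$\prod_{v_p(\theta)<\infty}p^{v_p(\theta)+1}$. This product is its
minimum period by Lemma \ref{lm:gcd}. Both assertions follow.
\end{proof}

\section{Complexity of the exact values}
\label{sec:hard}

One would like formulas for $\bar q$ and $\rhomin$ themselves, of the
same kind as those for $q_0$ and $\rho_0$. Suppose that an expression
$\max_Jf(C_J,b_J)$ bounds the threshold of every arrangement. It then
bounds the thresholds of all subarrangements, so it is at least $\tau$
by Theorem \ref{th:threshold} (iii). In the same way, by Theorem
\ref{th:period} (i), an expression $\lcm_Jf(C_J,b_J)$ that is always a
period is a multiple of $\rho_1$. In view of our examples, neither kind
of expression can be exact in general. In this section we obtain a
stronger, conditional, statement.

Let $\phi(y,u_1,\ldots,u_l)$ be a Boolean circuit made of NAND gates, in
which every input is used. For $i=0,1$, let $\nu_i$ be the number of
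satisfying assignments with $y=i$. Deciding whether $\nu_0=\nu_1$ is the
same as comparing the numbers of satisfying assignments of two Boolean
circuits, the standard complete problem for the class $\mathsf{C_=P}$.
Arrangements are given by $C$ and $b$ in binary.

\begin{theorem}
\label{th:hard}
From $\phi$ one can construct in polynomial time
\begin{enumerate}
\item[(i)] an arrangement with $\tau=3$, such that $\bar q=3$ if and
only if $\nu_0\ne\nu_1$;
\item[(ii)] an arrangement with $\rho_1=2$, such that $\rhomin=2$ if
and only if $\nu_0\ne\nu_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\sl Part (i).} Take one variable for each input and each gate of
$\phi$, and two more variables $y',y''$. Consider the following
conditions modulo $3$:
\begin{itemize}
\item $\xi\not\equiv2$ for each input or gate $\xi$, and
$\xi\not\equiv0$ for the output;
\item $u+v\not\equiv0$, $u'+v\not\equiv0$ and $u+u'+v\not\equiv0$ for
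each gate $v$ with inputs $u,u'$;
\item $y+y'\not\equiv0,2$ and $y+y''\not\equiv0,2$.
\end{itemize}
Their solutions correspond bijectively to the satisfying assignments of
$\phi$, with $y'\equiv y''\equiv1-y$. List the conditions as
$g_\alpha\not\equiv f_\alpha$, $1\le\alpha\le N$. For each $\alpha$,
introduce a new variable $\zeta_\alpha$ and the hyperplane
$g_\alpha+3\zeta_\alpha=f_\alpha$. Then add the five hyperplanes
\[
S_0:\ y=0,\ \ y=3;\qquad\quad S_1:\ y'=0,\ \ y''=0,\ \ y'+y''=3.
\]
Each $\zeta_\alpha$ occurs in only one equation, so $S_0$ and $S_1$ are
the only circuits. Both are inconsistent, with $\theta=3$. Thus
$\tau=3$.

We have $E_3(3)=\sum_z\sum_J(-1)^{|J|}$, where $J$ runs over the
inconsistent subsets of $J_z$. If $z$ lies on one of the first $N$
hyperplanes, adding or removing that hyperplane cancels the inner sum.
Otherwise $z$ encodes a satisfying assignment, and $J_z=S_0$ or
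$J_z=S_1$ according as $y=0$ or $y=1$. The inner sum is then $1$ or
$-1$, respectively. Hence $E_3(3)=3^N(\nu_0-\nu_1)$.

{\sl Part (ii).} For $u,u',v\in\{0,1\}$, we have $v={\rm NAND}(u,u')$ if
and only if $u+u'+2v-\sigma-2=0$ for a necessarily unique
$\sigma\in\{0,1\}$. Add the equation that sets the output to $1$. The
satisfying assignments then correspond to the solutions
$\xi\in\{0,1\}^k$ of affine equations $g_1=\cdots=g_N=0$, where
$\xi_1=y$ and $|g_\alpha|\le3$ on $\{0,1\}^k$. Write
\[
F(\xi):=\xi_1+\sum_{\alpha=1}^N4^\alpha g_\alpha(\xi)
=\sum_{i=1}^k\omega_i\xi_i-s .
\]
A sum $\sum_\alpha4^\alpha d_\alpha$ with integers $|d_\alpha|\le3$
vanishes only if all $d_\alpha$ do. Hence all $\omega_i$ are nonzero,
and $F(\xi)=c$ has exactly $\nu_c$ solutions for $c=0,1$. Also
$\omega_1$ is odd. In $\bbR^{k+1}$, take the hyperplanes
\[
x_i=0,\ \ x_i=\omega_i\ \ (1\le i\le k),\qquad 2x_0=0,\ \ 2x_0=1,
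\]
together with $H:\ x_1+\cdots+x_k-2x_0=s$. The coefficient matrix is a
totally unimodular matrix with one row doubled, and $\rho_1=2$.

Let $\gamma(c)$ be the number of solutions of $2x\equiv c\pmod q$. Note
that $\gamma(c)+\gamma(c')=2$ whenever $c-c'$ is odd. A consistent set
$J$ contains at most one member of each parallel pair. Call it
{\em full} if it contains $H$ and, for some $\xi\in\{0,1\}^k$, all the
equations $x_i=\omega_i\xi_i$. There are four cases.
\begin{itemize}
\item If $J$ is not full and has no equation $2x_0=c$, then
$\delta_J(q)=1$.
\item If $J$ is not full and contains $2x_0=c$, then
$\delta_J(q)=\gamma(c)$. Pair these sets by changing $c$.
\item If $J$ is full and has no equation $2x_0=c$, then
$\delta_J(q)=\gamma(F(\xi))$. Pair these sets by changing $\xi_1$.
\item If $J$ is full and contains $2x_0=c$, then $F(\xi)=c$ and
$\delta_J(q)=\gamma(c)$.
\end{itemize}
Paired sets have the same size and rank. So the first three cases
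contribute to $P_q(t)$ a polynomial independent of $q$. The last
contributes the constant $(-1)^k(\nu_0\gamma(0)+\nu_1\gamma(1))$.
Therefore $P_2(t)-P_1(t)=(-1)^k(\nu_0-\nu_1)$.
\end{proof}

The properties ``$\tau\ge3$'' and ``$\rho_1$ is even'' belong to
$\mathsf{NP}$. A certificate is an inconsistent circuit $S$ with a
point of $H_{S,q}$ for some $q\ge3$, or an independent set $J$ with
$e(J)$ even, respectively. For the exact values, we use an argument
that has been applied to characters of symmetric groups in \cite{ipp}.

\begin{co}
If either of the properties ``$\bar q\ge3$'' and ``$\rhomin$ is even''
belongs to $\mathsf{NP}$, then the polynomial hierarchy collapses to its
second level.
\end{co}

\begin{proof}
By Theorem \ref{th:hard}, the hypothesis gives
$\mathsf{C_=P}\subseteq\mathsf{coNP}$. A nondeterministic machine can
then guess the answers of a $\#\mathsf P$ oracle and check them with an
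$\mathsf{NP}$ oracle. Thus
$\mathsf P^{\#\mathsf P}\subseteq\Sigma_2^p$, and
$\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$ by Toda's theorem
\cite{toda}.
\end{proof}

\section{Example}
\label{sec:example}

In this section we determine the threshold for deformations of Weyl
arrangements. Let $\Phi$ be an irreducible reduced crystallographic root
system of rank $m$, with simple roots $\alpha_1,\ldots,\alpha_m$,
highest root $\tilde\alpha=\sum_jr_j\alpha_j$ and Coxeter number
$h=1+\sum_jr_j$. For integers $a'\le a$, the arrangement
$\calA_\Phi^{[a',a]}$ consists of the hyperplanes
\[
\alpha(x)=a',a'+1,\ldots,a,\qquad\alpha\in\Phi^+,
\]
written in the coordinates $x_j=\alpha_j(x)$. Replacing $x$ by $-x$ if
necessary, we assume $a+a'\ge0$. The characteristic quasi-polynomials of
the Shi and Linial members of this family were computed by Yoshinaga
\cite{yos}. Our argument needs no such formula.

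We use the standard description of alcoves \cite[Chapter 4]{hum}. An
affine root is a function $\alpha+k$ with $\alpha\in\Phi$ and
$k\in\bbZ$. Each alcove is defined by $g_0,\ldots,g_m>0$ for linearly
independent affine roots $g_j$, which can be numbered so that
$\sum_jr_jg_j=1$, where $r_0:=1$. Every affine root that is positive on
the alcove is a nonnegative integral combination of the $g_j$.

\begin{lm}
\label{lm:root}
Let $\gamma_1,\ldots,\gamma_s\in\Phi$ be a minimal linearly dependent
family, and let $\sum_i\lambda_i\gamma_i=0$ with coprime integers
$\lambda_i$. Then $\sum_i|\lambda_i|\le h$, with equality only if
$s=m+1$.
\end{lm}

\begin{proof}
Changing signs of roots, we may assume that all $\lambda_i>0$. Choose
integers $k_i$ with $\sum_i\lambda_ik_i=1$, and put
$f_i:=\gamma_i+k_i$. By minimality, $(f_1,\ldots,f_s)$ maps $\bbR^m$
onto the hyperplane $\sum_i\lambda_it_i=1$. So all $f_i$ are positive
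on a nonempty open set, and hence on some alcove. For this alcove write
$f_i=\sum_jm_{ij}g_j$ with $m_{ij}\in\bbZ_{\ge0}$. From
$\sum_i\lambda_if_i=1=\sum_jr_jg_j$ we get
$r_j=\sum_i\lambda_im_{ij}$, and therefore
\[
h=\sum_i\lambda_i\sum_jm_{ij}\ge\sum_i\lambda_i .
\]
In case of equality each $f_i$ is one of the $g_j$. All $g_j$ occur,
because $r_j>0$. Thus $s=m+1$.
\end{proof}

\begin{theorem}
For $\calA_\Phi^{[a',a]}$ with $a'\le a$ and $a+a'\ge0$, we have
\[
\bar q=\tau=(h-1)a-a'.
\]
\end{theorem}

\begin{proof}
Put $T:=(h-1)a-a'\ge0$. If $a=0$, the arrangement is central and $T=0$.
So let $a>0$. For an inconsistent circuit $S$, choose the sign of
$\lambda_S$ so that $b_S\lambda_S>0$. Let $\lambda^+$ be the sum of its
positive entries and $-\lambda^-$ the sum of its negative entries. As
all roots involved are positive, $\lambda^-\ge1$. By Proposition
\ref{prop:theta} (ii) and Lemma \ref{lm:root},
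\[
\theta(S)\le b_S\lambda_S\le a\lambda^+-a'\lambda^-
=a(\lambda^++\lambda^-)-(a+a')\lambda^-\le T ,
\]
and $\theta(S)=T$ forces $\ell(S)=m$. If $T=0$, there is no
inconsistent circuit and we are done.

Let $T>0$. The equations $\alpha_1(x)=\cdots=\alpha_m(x)=a$ and
$\tilde\alpha(x)=a'$ form an inconsistent circuit with $\theta=T$. So
$\tau=T$. Any inconsistent $J$ with $H_{J,T}\ne\emptyset$ contains an
inconsistent circuit $S$ with $T\mid\theta(S)$, and hence has
$\ell(J)=m$. Therefore $E_T(t)$ is a constant, and this constant is
nonzero by Theorem \ref{th:threshold} (i). Thus $\bar q=T$.
\end{proof}

The arrangement $\hat{\calB}_m^{[0,a]}$ of Athanasiadis \cite{ath99} is
the case $\Phi=B_m$, $a'=0$, because the simple roots of $B_m$ form a
basis of $\bbZ^m$. Formulas for its two constituents were established
in \cite[Section 5]{ktt2} for $q\ge2a(m+1)-1$. Since $h=2m$, they hold
for all $q>a(2m-1)$ and fail at $q=a(2m-1)$. This accounts for the four
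values of $\bar q$ found by computer in \cite{ktt2}, which we list
together with the bounds given there:
\begin{center}
\begin{tabular}{c|c|c|c}
$(m,a)$ & $q_0$ & $2a(m+1)-2$ & $\bar q=\tau=a(2m-1)$\\ \hline
$(4,3)$ & 30 & 28 & 21\\
$(4,4)$ & 38 & 38 & 28\\
$(5,3)$ & 42 & 34 & 27\\
$(5,4)$ & 54 & 46 & 36
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{ath99}
C.~A. Athanasiadis, Extended Linial hyperplane arrangements for root
systems and a conjecture of Postnikov and Stanley,
{\it J. Algebraic Combin.} {\bf 10} (1999), 207--225.

\bibitem{cf}
Y. Cao and H. Fu, Characteristic quasi-polynomials of truncated
arrangements, arXiv:2601.02912.

\bibitem{dw}
A.~W.~M. Dress and W. Wenzel, Valuated matroids,
{\it Adv. Math.} {\bf 93} (1992), 214--250.

\bibitem{fz}
D. Forge and T. Zaslavsky, Lattice point counts for the Shi arrangement
and other affinographic hyperplane arrangements,
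{\it J. Combin. Theory Ser. A} {\bf 114} (2007), 97--109;
arXiv:math/0609051.

\bibitem{hn}
A. Higashitani and N. Nakashima, Characteristic quasi-polynomials of
deletions of Shi arrangements of type B and their period collapse,
arXiv:2405.20102.

\bibitem{hty}
A. Higashitani, T.~N. Tran and M. Yoshinaga, Period collapse in
characteristic quasi-polynomials of hyperplane arrangements,
{\it Int. Math. Res. Not.} (2023); arXiv:2105.02367.

\bibitem{hum}
J.~E. Humphreys, {\it Reflection Groups and Coxeter Groups},
Cambridge University Press, 1990.

\bibitem{ipp}
C. Ikenmeyer, I. Pak and G. Panova, Positivity of the symmetric group
characters is as hard as the polynomial time hierarchy,
{\it Int. Math. Res. Not.} (2024).

\bibitem{ktt}
H. Kamiya, A. Takemura and H. Terao, Periodicity of hyperplane
arrangements with integral coefficients modulo positive integers,
{\it J. Algebraic Combin.} {\bf 27} (2008), 317--330.

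\bibitem{ktt2}
H. Kamiya, A. Takemura and H. Terao, Periodicity of non-central
integral arrangements modulo positive integers,
{\it Ann. Comb.} {\bf 15} (2011), 449--464; arXiv:0803.2755.

\bibitem{ort}
P. Orlik and H. Terao, {\it Arrangements of Hyperplanes},
Springer-Verlag, 1992.

\bibitem{rota}
G.-C. Rota, On the foundations of combinatorial theory I. Theory of
M\"obius functions, {\it Z. Wahrscheinlichkeitstheorie Verw. Gebiete}
{\bf 2} (1964), 340--368.

\bibitem{toda}
S. Toda, PP is as hard as the polynomial-time hierarchy,
{\it SIAM J. Comput.} {\bf 20} (1991), 865--877.

\bibitem{tt}
T.~N. Tran and S. Tsujie, A type $B$ analog of Ish arrangement,
arXiv:2304.12022.

\bibitem{yos}
M. Yoshinaga, Worpitzky partitions for root systems and characteristic
quasi-polynomials, {\it Tohoku Math. J.} {\bf 70} (2018), 39--63.

\end{thebibliography}

\end{document}
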